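\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Stationary reactive BGK models in a slab]{A short existence and uniqueness proof for stationary reactive BGK models in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kim, Lee and Yun on stationary flows in a slab at large Knudsen number, for the BGK models of slow and fast bimolecular reactions. The reactive parameters are smooth functions of twenty moments, so all the bounds on them follow from compactness. One pointwise inequality for a scalar linear equation then shows both that the solution map is invariant and that it is contractive. The proof does not need the assumption that the inflow has no vertical component, and it gives uniqueness in a larger class.
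\end{abstract}
\maketitle

\section{Introduction}
The BGK model \cite{BGK} replaces the collision integral of the Boltzmann equation by a relaxation towards a Maxwellian. For a single inert gas, this Maxwellian has the density, velocity and temperature of the gas. For a mixture its parameters must account for the exchange of momentum and energy between the species, and in the presence of a chemical reaction for the exchange of mass as well.

A consistent model for inert mixtures is due to Andries, Aoki and Perthame \cite{AAP}. Groppi and Spiga \cite{GS} extended it to a slow reaction $A_1+A_2\rightleftharpoons A_3+A_4$, and Groppi, Rjasanow and Spiga \cite{GRS} proposed a model for a fast one. In the first model the parameters are given by long explicit formulas, and in the second by a transcendental equation.

Kim, Lee and Yun \cite{KLY} proved that both models have a unique stationary solution in a slab, within a class defined by bounds on the moments, when the gas is sufficiently rarefied. Their proof bounds the parameters one by one through auxiliary nonlinear functionals. It then checks each constraint on the solution, and each term in the difference of two solutions, separately. The purpose of this note is to prove their theorems without these estimates. The argument is self-contained and uses only calculus and the Banach fixed point theorem.

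Section 2 recalls the two models, and Section 3 states the results and compares the proof with earlier work. The macroscopic parameters are treated in Section 4. Section 5 sets up the fixed point problem. Invariance is proved in Section 6, and contractivity and uniqueness in Section 7.

\section{BGK models for chemically reacting gases}
Both models have the form
\begin{equation}\label{system}
v_1\frac{\partial f_i}{\partial x}=\frac{\nu_i}{\tau}(\M_i-f_i),\qquad
\M_i=n_i\Big(\frac{m_i}{2\pi kT_i}\Big)^{3/2}\exp\Big(-\frac{m_i|v-U_i|^2}{2kT_i}\Big),
\end{equation}
for $(x,v)\in[0,1]\times\R^3$ and $i=1,2,3,4$, with nonnegative inflow data
\[
f_i(0,v)=f_{i,L}(v)\quad(v_1>0),\qquad f_i(1,v)=f_{i,R}(v)\quad(v_1<0).
\]
We follow the notation of \cite{KLY}, except that the same letters serve for both models.\medskip

\noindent$\bullet$ {\bf Constants:} $\tau>0$ is the Knudsen number and $k$ is the Boltzmann constant. The masses satisfy $M=m_1+m_2=m_3+m_4$, and we put $\mu_{ij}=m_im_j/(m_i+m_j)$ and $\mu_*=(\mu_{12}/\mu_{34})^{3/2}$. The energy threshold is $\Delta E\ge0$, and $\lambda_1=\lambda_2=-\lambda_3=-\lambda_4=1$. The elastic coefficients satisfy $0\le\chi_{ij}\le\nu_{ij}$ and $\sum_j\nu_{ij}>0$. The chemical frequencies are $\nu_{12}^{34},\nu_{34}^{12}\ge0$.\medskip

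\noindent$\bullet$ {\bf Macroscopic fields:} The single component fields are
\[
n^{(i)}=\int_{\R^3}f_i\,dv,\qquad n^{(i)}U^{(i)}=\int_{\R^3}vf_i\,dv,\qquad 3kn^{(i)}T^{(i)}=m_i\int_{\R^3}|v-U^{(i)}|^2f_i\,dv,
\]
and the global fields are
\begin{equation}\label{global}
n=\sum_in^{(i)},\qquad U=\frac{\sum_im_in^{(i)}U^{(i)}}{\sum_im_in^{(i)}},\qquad
nkT=\sum_in^{(i)}\Big(kT^{(i)}+\frac{m_i}{3}|U^{(i)}-U|^2\Big).
\end{equation}
We write $\eta=\Delta E/kT$.\medskip

\noindent$\bullet$ {\bf Collision frequencies:} Let $i'$ be the reaction partner of $i$, so that $1'=2$, $2'=1$, $3'=4$ and $4'=3$. Then
\begin{equation}\label{nu}
\nu_i=\sum_j\nu_{ij}n^{(j)}+R_i\,n^{(i')},\qquad R_1=R_2=R,\qquad R_3=R_4=\mu_*e^{\eta}R,
\end{equation}
where the rate $R$ depends on the model.

\subsection{BGK model for slow chemical reaction}
In the model of \cite{GS}, with $\Gamma$ the upper incomplete gamma function,
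\[
R=\nu_{12}^{34}\frac{2}{\sqrt\pi}\Gamma\Big(\frac32,\eta\Big)\le\nu_{12}^{34},\qquad \mathcal S=R\big(\mu_*e^\eta n^{(3)}n^{(4)}-n^{(1)}n^{(2)}\big).
\]
(The mass ratio $\mu_*$ in $\mathcal S$ is misprinted in Section 2 of the arXiv version of \cite{KLY}; compare Lemma 4.3 there.) The parameters are
\begin{equation}\label{slow}
\begin{aligned}
n_i&=n^{(i)}+\frac{\lambda_i}{\nu_i}\mathcal S,\\
m_in_iU_i&=m_in^{(i)}U^{(i)}+\frac{2}{\nu_i}\sum_j\chi_{ij}\mu_{ij}n^{(i)}n^{(j)}(U^{(j)}-U^{(i)})+\frac{\lambda_i}{\nu_i}m_iU\mathcal S,\\
\frac32n_ikT_i&=\frac32n^{(i)}kT^{(i)}-\frac{m_i}{2}\big(n_i|U_i|^2-n^{(i)}|U^{(i)}|^2\big)\\
&\quad+\frac{6k}{\nu_i}\sum_j\frac{\chi_{ij}\mu_{ij}}{m_i+m_j}n^{(i)}n^{(j)}(T^{(j)}-T^{(i)})\\
&\quad+\frac{2}{\nu_i}\sum_j\frac{\chi_{ij}\mu_{ij}}{m_i+m_j}n^{(i)}n^{(j)}(m_iU^{(i)}+m_jU^{(j)})\cdot(U^{(j)}-U^{(i)})\\
&\quad+\frac{\lambda_i}{\nu_i}\mathcal S\bigg[\frac{m_i}{2}|U|^2+\frac32kT+\frac{M-m_i}{M}\bigg(kT\frac{\eta^{3/2}e^{-\eta}}{\Gamma(\frac32,\eta)}-\frac{1-\lambda_i}{2}\Delta E\bigg)\bigg].
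\end{aligned}
\end{equation}

\subsection{BGK model for fast chemical reaction}
In the model of \cite{GRS}, $R=\nu_{34}^{12}\mu_*^{-1}e^{-\eta}\le\nu_{34}^{12}/\mu_*$. The four Maxwellians share the velocity
\[
U_i=\tilde U=\frac{\sum_j\nu_jm_jn^{(j)}U^{(j)}}{\sum_j\nu_jm_jn^{(j)}}.
\]
For $z\in\R$ define the affine functions
\[
N_i(z)=n^{(i)}+\frac{\lambda_i}{\nu_i}z,\qquad
\Theta(z)=\frac{\sum_j\nu_jn^{(j)}\big[\frac12m_j|U^{(j)}-\tilde U|^2+\frac32kT^{(j)}\big]+\Delta E\,z}{\frac32k\sum_j\nu_jn^{(j)}}.
\]
Then $n_i=N_i(z)$ and $T_i=\Theta(z)$, where $z$ solves the mass action law
\begin{equation}\label{mass}
\frac{N_1(z)N_2(z)}{N_3(z)N_4(z)}\exp\Big(-\frac{\Delta E}{k\Theta(z)}\Big)=\mu_*,\qquad N_1(z),\dots,N_4(z),\Theta(z)>0.
\end{equation}
This is the equation of \cite[Section 2.2]{KLY}, written in the variable $z=\nu_1(n_1-n^{(1)})$. Its unique solvability is part of Lemma \ref{fastlemma}.

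\section{Main result}
We use the following notation.\medskip

\noindent$\bullet$ The norm of $L^1_2$ is $\|h\|=\int_{\R^3}|h(v)|(1+|v|^2)\,dv$.

\noindent$\bullet$ With $f_{i,LR}=f_{i,L}1_{v_1>0}+f_{i,R}1_{v_1<0}$, we set
\begin{equation}\label{par1}
\begin{aligned}
a_{i,u}&=2\int_{\R^3}f_{i,LR}\,dv,& a_{i,l}&=\frac{a_{i,u}}8,& a_{i,s}&=\int_{\R^3}\frac{f_{i,LR}}{|v_1|}\,dv,\\
c_{i,u}&=2\int_{\R^3}|v|^2f_{i,LR}\,dv,& c_{i,l}&=\frac{c_{i,u}}8,& c_{i,s}&=\int_{\R^3}\frac{|v|^2f_{i,LR}}{|v_1|}\,dv,
\end{aligned}
\end{equation}
and
\begin{equation}\label{par2}
\gamma_l=\min_i\frac1{16}\Big(\int_{v_1>0}|v_1|f_{i,L}\,dv\Big)\Big(\int_{v_1<0}|v_1|f_{i,R}\,dv\Big).
\end{equation}
We assume $\gamma_l>0$. This is tacit in \cite{KLY}, where $\gamma_l$ is what bounds the temperatures from below. For $\gamma_l=0$, see Remark \ref{ext}.

\noindent$\bullet$ The constants $\epsilon,L,r,\Lambda,C$ below depend only on \eqref{par1}, \eqref{par2} and the constants of Section 2 other than $\tau$ and $\nu_{12}^{34}$.

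\noindent$\bullet$ The inflow point is $x_0=0$ if $v_1>0$, and $x_0=1$ if $v_1<0$.

\begin{definition}
A nonnegative $f=(f_1,\dots,f_4)\in L^\infty([0,1];L^1_2)^4$ is a mild solution of \eqref{system} if its Maxwellians are well defined, that is $n^{(i)},n_i,T_i>0$, and if almost everywhere
\begin{equation}\label{mild}
f_i(x,v)=A_i(x_0,x)f_{i,LR}(v)+\int_{x_0}^x\frac{\nu_i(y)}{\tau v_1}A_i(y,x)\M_i(y,v)\,dy,
\end{equation}
where $A_i(y,x)=\exp\big(-\frac1{\tau v_1}\int_y^x\nu_i(s)\,ds\big)$.
\end{definition}

\begin{theorem}\label{main}
Let $f_{i,LR}$ and $f_{i,LR}/|v_1|$ belong to $L^1_2$. There are $\epsilon,L>0$ such that, for $\nu_{12}^{34}<\epsilon$ and $\tau>L$, the slow reaction model has exactly one mild solution with
\begin{equation}\label{upper}
\int_{\R^3}f_i\,dv\le a_{i,u},\qquad\int_{\R^3}|v|^2f_i\,dv\le c_{i,u}\qquad(i=1,2,3,4).
\end{equation}
This solution also satisfies
\begin{equation}\label{lower}
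\begin{gathered}
\int_{\R^3}f_i\,dv\ge a_{i,l},\qquad\int_{\R^3}|v|^2f_i\,dv\ge c_{i,l},\\
\Big(\int_{\R^3}f_i\,dv\Big)\Big(\int_{\R^3}|v|^2f_i\,dv\Big)-\Big|\int_{\R^3}vf_i\,dv\Big|^2\ge\gamma_l.
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $f_{i,LR}$ and $f_{i,LR}/|v_1|$ belong to $L^1_2$. There is $L>0$ such that, for $\tau>L$, the fast reaction model has exactly one mild solution with \eqref{upper}. This solution also satisfies \eqref{lower}.
\end{theorem}

These statements contain \cite[Theorems 3.3 and 3.4]{KLY}. There the inflow is also required to induce no vertical flow, the last inequality in \eqref{lower} has $v_1f_i$ in place of $vf_i$, and uniqueness is asserted among the solutions obeying both the upper and the lower bounds.

The proof rests on three observations. First, the moments range over a compact convex subset of $\R^{20}$. It is therefore enough to know that the parameters are smooth and that $\nu_i,n_i,T_i$ are positive there. For the slow model, positivity has to be checked only when the reaction is switched off. Second, the moments of $f_{i,LR}$ lie in the interior of this set, so all the constraints hold for any function close to $f_{i,LR}$. Third, the difference between an iterate and $f_{i,LR}$, and the difference between two iterates, solve the same kind of linear equation with zero inflow. One bound for that equation handles both. What we give up is explicit formulas for $\epsilon$ and $L$.

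We now indicate what is taken from earlier work. Ukai \cite{Ukai} solved the classical BGK model in a slab by applying Schauder's theorem to the macroscopic fields, and we also iterate on these fields. The contraction method for large $\tau$ is due to Bang and Yun \cite{BY}, who were motivated by Ghomeshi's work on the Boltzmann equation \cite{Gh}. They also bounded the solution below by its damped inflow, and the temperature by a product of fluxes. Besides \cite{KLY}, related slab results include \cite{BrY} for the ellipsoidal model, \cite{BKLY} for other mixture models and \cite{HL} for relativistic mixtures. The positivity computation in Lemma \ref{slowlemma} is that of \cite[Theorem 3.1]{AAP}. The monotonicity of the mass action law is part of the construction of the model in \cite{GRS}. In \cite[Section 7]{KLY} it is combined with the implicit function theorem to obtain a Lipschitz estimate; here that step also supplies the upper and lower bounds.

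\section{Estimates of the macroscopic parameters}
\subsection{Single component parameters}
For $h\in L^1_2$ and $(a,b,c)\in\R\times\R^3\times\R$, put
\[
[h]=\int_{\R^3}(1,v,|v|^2)\,h\,dv\in\R^5,\qquad D(a,b,c)=ac-|b|^2 .
\]
Then $|[h]|\le\|h\|$, and expanding the square gives the classical identity
\begin{equation}\label{var}
D[h]=\frac12\iint_{\R^3\times\R^3}|v-w|^2h(v)h(w)\,dv\,dw .
\end{equation}
Thus $D[h]$ is nondecreasing in $h\ge0$, and it is positive for nonzero $h\ge0$. If $[f_i]=(a,b,c)$, then
\begin{equation}\label{fields}
n^{(i)}=a,\qquad U^{(i)}=\frac ba,\qquad T^{(i)}=\frac{m_iD(a,b,c)}{3ka^2}.
\end{equation}
We regard all the quantities of Section 2 as functions of $q=(q_1,\dots,q_4)\in\R^{20}$, where $q_i$ stands for $[f_i]$. On the open set
\[
\mathcal O=\{(a,b,c):a>0,\ D(a,b,c)>0\}^4,
\]
the single component fields, the global fields and the $\nu_i$ are smooth, and $T^{(i)},T,\nu_i>0$. The bounds \eqref{upper} and \eqref{lower} say that $q\in K=K_1\times\dots\times K_4$, where
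\[
K_i=\{(a,b,c):a_{i,l}\le a\le a_{i,u},\ \ c_{i,l}\le c\le c_{i,u},\ \ D(a,b,c)\ge\gamma_l\}.
\]
The set $K\subset\mathcal O$ is compact. It is convex because $(\gamma_l+|b|^2)/a$ is a convex function of $(a,b)$ for $a>0$.

\begin{lemma}\label{ball}
There is $r>0$ such that $\|h-f_{i,LR}\|\le r$ implies $[h]\in K_i$.
\end{lemma}
\begin{proof}
If $v_1w_1<0$, then $|v-w|^2\ge4|v_1||w_1|$. Keeping only this region in \eqref{var} gives $D[f_{i,LR}]\ge64\gamma_l$. Hence $[f_{i,LR}]$ lies in the compact set $\{a=a_{i,u}/2,\ c=c_{i,u}/2,\ D\ge64\gamma_l\}$, which is contained in the interior of $K_i$. Take $r$ smaller than the distance from this set to the complement of $K_i$, for every $i$.
\end{proof}

\subsection{Parameters of the slow reaction model}
\begin{lemma}\label{slowlemma}
There is $\epsilon>0$ such that $\nu_i,n_i,U_i,T_i$ are smooth functions of $(q,\nu_{12}^{34})$ on a neighborhood of $K\times[0,\epsilon]$, with $\nu_i,n_i,T_i>0$.
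\end{lemma}
\begin{proof}
The formulas \eqref{nu} and \eqref{slow} are smooth on $\mathcal O\times\R$ wherever $\nu_i$ and $n_i$ are positive. So the set where all $\nu_i,n_i,T_i$ are positive is open. Since $K$ is compact, it suffices to show that this set contains $K\times\{0\}$.

Let $\nu_{12}^{34}=0$, so that $\mathcal S=0$ and $n_i=n^{(i)}>0$. Fix $i$ and put
\[
p_j=\frac{\chi_{ij}n^{(j)}}{\nu_i},\qquad\beta_j=\frac{4m_im_j}{(m_i+m_j)^2}\,p_j,\qquad w_j=\frac{m_j(U^{(j)}-U^{(i)})}{m_i+m_j},\qquad W=\sum_jp_jw_j .
\]
Then $0\le\beta_j\le p_j$ and $\sum_jp_j\le1$. The second equation in \eqref{slow} reads $U_i=U^{(i)}+2W$. After division by $n^{(i)}$, the two velocity terms in the third equation become $-2m_i(U^{(i)}+W)\cdot W$ and $2m_i\sum_jp_j(U^{(i)}+w_j)\cdot w_j$. Therefore
\[
T_i=\Big(1-\sum_j\beta_j\Big)T^{(i)}+\sum_j\beta_jT^{(j)}+\frac{4m_i}{3k}\Big(\sum_jp_j|w_j|^2-|W|^2\Big).
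\]
The last term is nonnegative by the Cauchy--Schwarz inequality, so $T_i\ge\min_jT^{(j)}>0$.
\end{proof}

\subsection{Parameters of the fast reaction model}
\begin{lemma}\label{fastlemma}
For each $q\in\mathcal O$, \eqref{mass} has exactly one solution $z$. The parameters $n_i,U_i,T_i$ are smooth on $\mathcal O$, with $n_i,T_i>0$.
\end{lemma}
\begin{proof}
The five affine functions $N_i,\Theta$ are simultaneously positive on a bounded open interval containing $0$. On this interval \eqref{mass} reads
\[
F(q,z):=\sum_i\lambda_i\log N_i-\frac{\Delta E}{k\Theta}=\log\mu_*,
\qquad\text{and}\qquad
\partial_zF=\sum_i\frac1{\nu_iN_i}+\frac{\Delta E\,\partial_z\Theta}{k\Theta^2}>0 .
\]
At the right endpoint $N_3$ or $N_4$ vanishes, so $F\to+\infty$. At the left endpoint $N_1$, $N_2$ or (only if $\Delta E>0$) $\Theta$ vanishes, so $F\to-\infty$. Hence there is exactly one root, and it is smooth in $q$ by the implicit function theorem.
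\end{proof}

\subsection{Uniform bounds}
From now on the two models are treated together, with $0\le\nu_{12}^{34}\le\epsilon$ in the slow case.

\begin{lemma}\label{bounds}
There are constants $C,\Lambda>0$ with the following properties, where $G(v)=Ce^{-|v|^2/C}$.

\noindent$(1)$ For $q,\bar q\in K$,
\[
0\le\M_i(q,v)\le G(v),\qquad|\M_i(q,v)-\M_i(\bar q,v)|\le|q-\bar q|\,G(v),\qquad\Big|1-\frac{\nu_i(\bar q)}{\nu_i(q)}\Big|\le C|q-\bar q|.
\]
\noindent$(2)$ If $q\in\mathcal O$ and $n^{(j)}\le a_{j,u}$ for all $j$, then $\nu_1\le\Lambda$. If in addition $D(q_1)\ge\gamma_l$, then $\nu_i\le\Lambda$ for all $i$. In particular, $\nu_i\le\Lambda$ on $K$.
\end{lemma}
\begin{proof}
(1) We use Lemma \ref{slowlemma} on the compact set $K\times[0,\epsilon]$, or Lemma \ref{fastlemma} on $K$. There $\nu_i,n_i,U_i,T_i$ and their gradients in $q$ are bounded, and $\nu_i,n_i,T_i$ are bounded away from zero. So $\nabla_q\M_i$ equals $\M_i$ times a quadratic polynomial in $v$ with bounded coefficients, and $\M_i+|\nabla_q\M_i|\le G$ for large $C$. Now apply the mean value theorem on the convex set $K$.

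(2) The rate $R$ is bounded in both models, so \eqref{nu} bounds $\nu_1$. By \eqref{global} and \eqref{fields},
\[
T\ge\frac{n^{(1)}T^{(1)}}{n}=\frac{m_1D(q_1)}{3kn^{(1)}n}.
\]
Thus $D(q_1)\ge\gamma_l$ bounds $e^\eta$, and hence all the $\nu_i$.
\end{proof}

\section{Fixed point set-up}
We work in the complete metric space
\[
\Omega=L^\infty([0,1];K),\qquad d(q,\bar q)=\esssup_x|q(x)-\bar q(x)|.
\]
For $q\in\Omega$, let $f_i^q$ be the right-hand side of \eqref{mild}, with $\nu_i$ and $\M_i$ evaluated at $q(y)$. For fixed $v$ with $v_1\ne0$, it is the absolutely continuous solution of
\begin{equation}\label{linear}
\tau v_1\partial_xf_i^q=\nu_i(q)\big(\M_i(q,v)-f_i^q\big),\qquad f_i^q(x_0,v)=f_{i,LR}(v).
\end{equation}
Define
\[
\Phi(q)(x)=\big([f_1^q(x,\cdot)],\dots,[f_4^q(x,\cdot)]\big).
\]
The mild solutions satisfying \eqref{upper} and \eqref{lower} are exactly the functions $f^q$ with $q\in\Omega$ and $\Phi(q)=q$.

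Put $\kappa(v)=\min\{1,\Lambda/(\tau|v_1|)\}$. Whenever $0\le\nu_i\le\Lambda$, the kernel in \eqref{mild} has total mass
\begin{equation}\label{kernel}
\int_{x_0}^x\frac{\nu_i(y)}{\tau v_1}A_i(y,x)\,dy=1-A_i(x_0,x)\le\kappa(v),
\end{equation}
because $1-e^{-s}\le\min\{1,s\}$. The only transport estimate we need is the following.

\begin{lemma}\label{ode}
Let $0\le\nu_i\le\Lambda$ and $v_1\neq0$. If $h$ is absolutely continuous in $x$ and satisfies $\tau v_1\partial_xh=\nu_i(g-h)$ and $h(x_0)=0$, then $|h(x)|\le\kappa(v)\esssup_y|g(y)|$.
\end{lemma}
\begin{proof}
We have $h(x)=\int_{x_0}^x\frac{\nu_i(y)}{\tau v_1}A_i(y,x)g(y)\,dy$, and \eqref{kernel} applies.
\end{proof}

Finally, let $H_i=f_{i,LR}+G$ and $\omega=\sum_i\|\kappa H_i\|$. Since $\min\{1,s\}$ is at most $s$ and at most $\sqrt s$,
\begin{equation}\label{omega}
\omega\le\frac\Lambda\tau\sum_i(a_{i,s}+c_{i,s})+4\sqrt{\frac\Lambda\tau}\,\big\||v_1|^{-1/2}G\big\|,
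\end{equation}
and the last norm is finite. We fix $L$ so that
\begin{equation}\label{L}
\omega\le r\quad\text{and}\quad(1+C)\,\omega\le\tfrac12\qquad\text{for all }\tau>L,
\end{equation}
and we assume $\tau>L$ in what follows.

\section{$\Phi$ maps $\Omega$ into itself}
\begin{proposition}\label{inv}
If $q\in\Omega$, then $0\le f_i^q\le H_i$ and $\Phi(q)\in\Omega$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{mild}, \eqref{kernel} and $0\le\M_i\le G$. By \eqref{linear}, Lemma \ref{ode} applies to $h=f_i^q-f_{i,LR}$ with $g=\M_i-f_{i,LR}$, and $|g|\le H_i$. Hence
\[
\|f_i^q(x,\cdot)-f_{i,LR}\|\le\|\kappa H_i\|\le r,
\]
and Lemma \ref{ball} gives $\Phi(q)(x)\in K$.
\end{proof}

\section{$\Phi$ is contractive in $\Omega$}
\begin{proposition}\label{contr}
If $q,\bar q\in\Omega$, then $d(\Phi(q),\Phi(\bar q))\le\frac12d(q,\bar q)$.
\end{proposition}
\begin{proof}
Let bars mark the quantities built from $\bar q$. Subtracting the two equations \eqref{linear}, we see that Lemma \ref{ode} applies to $h=f_i^q-f_i^{\bar q}$ with
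\[
g=\M_i-\bar\M_i+\Big(1-\frac{\bar\nu_i}{\nu_i}\Big)\big(\bar\M_i-f_i^{\bar q}\big).
\]
Both $\bar\M_i$ and $f_i^{\bar q}$ lie between $0$ and $H_i$, so Lemma \ref{bounds}(1) gives $|g|\le(1+C)\,d(q,\bar q)H_i$. Therefore
\[
|\Phi(q)(x)-\Phi(\bar q)(x)|\le\sum_i\|f_i^q(x,\cdot)-f_i^{\bar q}(x,\cdot)\|\le(1+C)\,\omega\,d(q,\bar q)\le\tfrac12d(q,\bar q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
By Propositions \ref{inv} and \ref{contr}, $\Phi$ has a unique fixed point in $\Omega$. So there is exactly one mild solution satisfying both \eqref{upper} and \eqref{lower}. It remains to show that every mild solution $f$ with \eqref{upper} satisfies \eqref{lower}. Its moments lie in $\mathcal O$ by \eqref{var}.

Suppose that $\nu_i\le\Lambda$ almost everywhere, for some $i$. Then \eqref{mild} and \eqref{kernel} give
\[
f_i\ge\underline f_i:=(1-\kappa)f_{i,LR}\ge0 .
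\]
Since $\|\underline f_i-f_{i,LR}\|\le\omega\le r$, Lemma \ref{ball} shows that $\underline f_i$ satisfies \eqref{lower}. The three quantities in \eqref{lower} are nondecreasing on nonnegative functions, the third by \eqref{var}. Hence $f_i$ satisfies \eqref{lower} too.

By the first part of Lemma \ref{bounds}(2), this argument applies to $i=1$ and yields $D[f_1]\ge\gamma_l$. By the second part, it then applies to every $i$.
\end{proof}

\begin{remark}\label{ext}
Two hypotheses can be relaxed if the constants are allowed to depend on the functions $f_{i,LR}$ themselves.

\noindent(1) The condition $f_{i,LR}/|v_1|\in L^1_2$ was used only in \eqref{omega}. Without it, $\omega\to0$ as $\tau\to\infty$ by dominated convergence, so \eqref{L} can still be arranged. Both theorems therefore hold for $f_{i,LR}\in L^1_2$. This includes Maxwellian inflow, which that condition excludes.

\noindent(2) The definition of $\gamma_l$ was used only through $D[f_{i,LR}]\ge64\gamma_l>0$. If $\gamma_l=0$ but no $f_{i,LR}$ vanishes identically, the proof goes through with $\gamma_l$ replaced by $\frac1{64}\min_iD[f_{i,LR}]$, which is positive by \eqref{var}.
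\end{remark}

\end{document}
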